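# What the C\*-algebra of a rational map remembers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kajiwara–Watatani algebra of a rational map carries a canonical masa and a gauge action. Ito proved that the masa is not Cartan when critical points are present. We show that it nevertheless determines the dynamics. It is a complete invariant of topological conjugacy for all rational maps on the sphere, for all holomorphic endomorphisms of projective space, and for all polynomials on connected Julia sets. On arbitrary Julia sets we identify exactly the equivalence relation that it detects. We also classify the gauge actions when the Julia set contains no critical point: the complete invariant is the degree together with the lengths of the cycles of Fatou components.

## 1. Introduction

All maps have degree at least 2. Let $R$ be a rational map, and let $X$ be the Riemann sphere or the Julia set $J_R$. Kajiwara and Watatani [KW1] associated to $(X,R)$ a Cuntz–Pimsner algebra $\mathcal O_R(X)$. It contains $C(X)$ and has a gauge action $\gamma$ of the circle. The basic question is how much of the dynamics these structures remember.

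### Previous results

*The algebra alone.* The algebra $\mathcal O_R(J_R)$ is a UCT Kirchberg algebra [KW1]. Hume [H] computed its K-theory. Polynomials of a given degree produce only finitely many isomorphism classes.

*The masa.* The subalgebra $C(X)$ is maximal abelian [KW3, I]. Ito [I] proved that it is Cartan if and only if $X$ contains no critical point. In that case groupoid methods apply:

- The pair $(\mathcal O_R(X),C(X))$ detects continuous orbit equivalence. Together with $\gamma$, it detects eventual conjugacy. See [CRST], which extends Matsumoto's work [Mat].
- Conjugacy is detected by the pair together with a whole family of weighted gauge actions [ABCE].

When $X$ contains a critical point, as the sphere always does, the normalizers do not generate the algebra. I know of no earlier classification of the pairs in this case.

*The gauge action.* It remembers the degree and the number of critical points in $X$ [IKW], and the numbers of their iterated preimages [KW2]. Bratteli and Kishimoto [BK] classified a class of circle actions with AF crossed product. In our setting the fixed-point algebra usually has nonzero $K_1$, so their theorem does not apply.

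### New results

An isomorphism of pairs is a \*-isomorphism carrying one masa onto the other. No compatibility with $\gamma$ is assumed.

**Theorem A (rigidity).**

1. *Let $f,g$ be rational maps of $X=\mathbb P^1$ or, more generally, holomorphic endomorphisms of $X=\mathbb P^k$. Then $(\mathcal O_f(X),C(X))\cong(\mathcal O_g(X),C(X))$ if and only if $f$ and $g$ are topologically conjugate. If the topological degree is at least 3, the homeomorphism induced by any isomorphism of pairs is itself a conjugacy.*
2. *Let $P$ be a polynomial with connected Julia set, and let $S$ be any rational map. Then $(\mathcal O_P(J_P),C(J_P))\cong(\mathcal O_S(J_S),C(J_S))$ if and only if $P|_{J_P}$ and $S|_{J_S}$ are topologically conjugate.*

No hyperbolicity or local connectivity is assumed.

Theorem A rests on a general reconstruction theorem. For $f:X\to X$ and $m,n\ge0$, put
$$X_{m,n}=\{(x,y):f^m(x)=f^n(y)\},\qquad Y_{m,n}=\overline{X_{m,n}\setminus X_{m-1,n-1}},$$
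where $X_{m-1,n-1}=\emptyset$ if $mn=0$. Call $g:X\to X$ *subordinate to $f$* if $X$ has a finite clopen partition such that, over each piece, the graph of $g$ is a relatively open subset of some $Y_{m,n}$.

The next theorem concerns *branched systems*, defined in §2. They include all the systems above, and every rational map on its Julia set.

**Theorem B (reconstruction).** *A homeomorphism $h$ between branched systems $(X,f)$ and $(X',f')$ is induced by an isomorphism of pairs if and only if $f$ and $g=h^{-1}f'h$ are subordinate to each other.*

*If this holds and $X$ is connected, then the degrees agree, the isomorphism is automatically gauge-equivariant, and $h$ is an eventual conjugacy: $f^ng=f^{n+1}$ and $g^nf=g^{n+1}$ for some $n$.*

Example 4.2 shows that "eventual" cannot be dropped for general rational maps with connected Julia sets. So Theorem A(2) does not extend from polynomials to all rational maps.

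**Theorem C (gauge actions).** *Let $R,S$ be rational maps with no critical points in their Julia sets. There is a gauge-equivariant isomorphism $\mathcal O_R(J_R)\cong\mathcal O_S(J_S)$ if and only if $R$ and $S$ have the same degree and the same multiset of lengths of cycles of Fatou components.*

For example, $z^3$ and $z^3+3z^2$ are hyperbolic, and each has exactly two Fatou cycles, both of length one. Their gauge actions are therefore conjugate, although one Julia set is a circle and the other is disconnected.

Nekrashevych [N] gives a reconstruction of hyperbolic Julia sets from the gauge action on the algebra of the iterated monodromy group, which is built from a different correspondence. Theorem C shows that the analogous statement for the Kajiwara–Watatani gauge action is false. We neither use nor examine his theorem.

**Sources of the methods.** The representation in §2 is Ito's. The new point in §3 is that the absolute values of its matrix entries are intrinsic to the pair, and can replace the missing normalizers. Sections 6 and 7 adapt Kishimoto's tower construction [Ki] (see also [M]) and the Evans–Kishimoto intertwining argument [EK]. Standard facts from complex dynamics can be found in [Mi].

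## 2. The matrix model

A *branched system of degree $d\ge2$* is a continuous open surjection $f$ of a compact metrizable space $X$, with a function $e:X\to\{1,2,\dots\}$, such that:

- the formula $La(y)=\sum_{f(x)=y}e(x)a(x)$ defines an operator on $C(X)$ with $L1=d$;
- the sets $\{e>1\}$ and $\{f^m=f^n\}$, for $m\ne n$, are nowhere dense.

In the holomorphic examples, $e$ is the local degree.

Let $E=C(X)$ be the correspondence over $C(X)$ with $a\cdot\xi\cdot b=a\xi\,(b\circ f)$ and $\langle\xi,\eta\rangle=L(\bar\xi\eta)$. Its Cuntz–Pimsner algebra is $\mathcal O_f=\mathcal O_f(X)$. The gauge action fixes $C(X)$ and multiplies $E$ by scalars.

**Lemma 2.1.** *The map $f$ is injective near each point where $e=1$. Images and preimages of meagre sets under $f$ are meagre.*

*Proof.* Let $e(x)=1$. Choose $a\ge0$ equal to 1 near $x$ and vanishing at the other preimages of $f(x)$. Then $La<2$ near $f(x)$, which gives local injectivity.

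The assertion on preimages holds because $f$ is continuous and open. For images, let $Z$ be closed and nowhere dense, and let $V\neq\emptyset$ be open. Choose a point of $V$ with the largest number of preimages, and disjoint open neighbourhoods $U_i$ of these preimages. By maximality, $f$ is a finite trivial covering over $V'=V\cap\bigcap_i f(U_i)$. So $f(Z)\cap V'$ is nowhere dense, and the closed set $f(Z)$ does not contain $V$. ∎

Call $\Omega\subset X$ *generic* if it is comeagre, satisfies $f^{-1}\Omega=\Omega$, and contains no preperiodic point and no point with $e>1$. Generic sets exist by Lemma 2.1. Two branched systems on the same space have a common generic set: remove the exceptional sets of both, and everything obtained from them by repeatedly taking images and preimages.

Fix a generic set $\Omega$, and put
$$G=\Omega^2\cap\bigcup_{m,n}X_{m,n},\qquad Y=\bigsqcup_{m,n}Y_{m,n}.$$
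Here $Y$ is the topological disjoint union. It is locally compact and has a natural map to $X^2$.

Since $\Omega$ has no preperiodic points, a pair $(x,y)\in G\cap X_{m,n}$ determines $m-n$. There is therefore a least such $(m,n)$, which we call the *type* of the pair.

**Lemma 2.2.** *The set $Y_{m,n}\cap\Omega^2$ consists exactly of the pairs of type $(m,n)$, and it is dense in $Y_{m,n}$. Near each of its points, both coordinate projections are injective on $Y_{m,n}$.*

*Proof.* All iterates of $f$ are injective near each point of $\Omega$. This gives the last assertion. It also shows that $X_{m,n}$ and $X_{m-1,n-1}$ coincide near each point of $X_{m-1,n-1}\cap\Omega^2$. Such a point therefore lies outside $Y_{m,n}$, which gives the description by type.

If an open box $U\times V$ meets $X_{m,n}$, then $f^mU\cap f^nV$ is open and nonempty, so it meets $\Omega$. Thus $X_{m,n}\cap\Omega^2$ is dense in $X_{m,n}$. Density in $Y_{m,n}$ follows because $X_{m,n}\setminus X_{m-1,n-1}$ is relatively open. ∎

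We identify $G$ with the dense subset of $Y$ lying over $\Omega^2$. A function on $Y$ then defines an $\Omega\times\Omega$ matrix: restrict it to $G$ and extend by zero. For an operator $a$ on $\ell^2(\Omega)$, we write $a(x,y)$ for its matrix entries.

Let $C(X)$ act on $\ell^2(\Omega)$ by multiplication, and put $T\delta_y=\sum_{f(x)=y}\delta_x$.

**Proposition 2.3.** *The assignment $\xi\mapsto\xi T$ identifies $\mathcal O_f$ with $C^*(C(X),T)$. The functions in $C_c(Y)$ are the matrices of a dense subspace of $\mathcal O_f$. The matrix of every element of $\mathcal O_f$ belongs to $C_0(Y)$.*

*Proof.* We have $T^*aT=La$ and $Ta=(a\circ f)T$, so we obtain an injective representation of $E$. Suppose $a\in C(X)$ acts compactly on $E$. The image of that compact operator agrees with $a$ on the range of every $\xi T$. These ranges contain all the vectors $\delta_x$, so the representation is covariant.

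Choosing a base point in each $G$-class, we obtain $\ell:\Omega\to\mathbb Z$ with $\ell(x)=\ell(fx)+1$. The unitaries $\delta_x\mapsto z^{\ell(x)}\delta_x$ implement the gauge action. An injective covariant representation with a gauge action is faithful on $\mathcal O_f$ [Ka, Theorem 6.4].

For $\phi\in C(X_{m,n})$, let $[\phi]_{m,n}$ be the matrix equal to $\phi$ on $X_{m,n}\cap\Omega^2$ and zero elsewhere. By the Schur test, its operator norm is at most $d^{(m+n)/2}\|\phi\|_\infty$. The operators
$$aT^mT^{*n}b=[a\otimes b]_{m,n}$$
span a dense subspace of $\mathcal O_f$. By Stone–Weierstrass, every $[\phi]_{m,n}$ belongs to $\mathcal O_f$. Its matrix lies in $C_c(Y)$, since it is given by $\phi$ on each $Y_{m-j,n-j}$ with $0\le j\le\min(m,n)$.

Conversely, extend a given $\phi\in C(Y_{m,n})$ to $\tilde\phi\in C(X_{m,n})$. Then $[\tilde\phi]_{m,n}-[\tilde\phi]_{m-1,n-1}$ has matrix $\phi$, where the second term is omitted if $mn=0$. The last assertion follows from $|a(x,y)|\le\|a\|$. ∎

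## 3. Reconstruction without normalizers

**Lemma 3.1.** *For $a\in\mathcal O_f$ and $x,y\in\Omega$,*
$$|a(x,y)|=\inf\{\|uav\|:\ u,v\in C(X),\ 0\le u,v\le1,\ u(x)=v(y)=1\}.$$

*Proof.* The inequality $\le$ holds because $(uav)(x,y)=a(x,y)$. Both sides are 1-Lipschitz in $a$, so for the reverse inequality we may assume $a\in C_c(Y)$.

Only finitely many of the compact sets $Y_{m,n}$ are involved, and at most one contains $(x,y)$. Take $u,v$ supported close to $x,y$. By Lemma 2.2, the matrix $uav$ has at most one nonzero entry in each row and each column. Its norm is therefore the supremum of the absolute values of its entries. By continuity, this tends to $|a(x,y)|$ as the supports shrink. ∎

**Proof of Theorem B.** Transport the second system by $h$. We then have two systems $f,g$ on $X$, and we ask for an isomorphism $\Phi:\mathcal O_f\to\mathcal O_g$ fixing $C(X)$ pointwise. Represent both algebras on a common generic set. Subscripts distinguish the objects belonging to the two systems.

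Suppose that $\Phi$ exists. Lemma 3.1 gives
$$|\Phi(a)(x,y)|=|a(x,y)|\qquad(a\in\mathcal O_f,\ x,y\in\Omega).\tag{1}$$
Taking the union of the supports of all these matrices gives $G_f=G_g=:G$.

Consider the C\*-subalgebra of $\ell^\infty(G)$ generated by the functions in (1). By Proposition 2.3, it equals both $C_0(Y_f)$ and $C_0(Y_g)$. By Gelfand duality, the identity of $G$ extends to a homeomorphism $Y_g\to Y_f$. By density, this homeomorphism commutes with the maps to $X^2$.

The $(1,0)$ piece of $Y_g$ is the graph of $g$, and it is compact and open. Its image is a compact open subset of $Y_f$ that maps homeomorphically onto this graph. Hence $g$ is subordinate to $f$. By symmetry, $f$ is subordinate to $g$.

Conversely, suppose that $g$ is subordinate to $f$. Then its graph lifts to a compact open subset of $Y_f$. The indicator function of that subset has matrix $T_g$, so $T_g\in\mathcal O_f$. Mutual subordination thus gives $\mathcal O_f=\mathcal O_g$ on $\ell^2(\Omega)$.

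Now let $X$ be connected. The partitions are trivial, so $f^m=f^ng$ and $g^{m'}=g^{n'}f$ for some exponents. Counting the preimages of a generic point gives
$$d_g=d_f^{\,m-n},\qquad d_f=d_g^{\,m'-n'}.$$
Hence $m-n=m'-n'=1$ and $d_f=d_g$. This proves eventual conjugacy.

It also shows that the function $\ell$ chosen for $f$ satisfies $\ell(x)=\ell(gx)+1$, so it implements both gauge actions. By (1), the matrix of $\Phi(T_f)$ is supported where $\ell(x)-\ell(y)=1$. Thus $\gamma_z(\Phi(T_f))=z\Phi(T_f)$, and $\Phi$ is equivariant. ∎

**Remark 3.2.** Suppose that $f$ is a covering map. Then $X_{m,n}$ is the disjoint union of the clopen sets $Y_{m-j,n-j}$, and its first projection is a covering. The openness condition in the definition of subordination is then automatic. For two covering maps, Theorem B recovers the known criterion of continuous orbit equivalence. In particular, eventually conjugate covering maps have isomorphic pairs.

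With critical points, different branches of $Y_{m,n}$ can cross, and openness becomes a strong restriction.

## 4. Conjugacy rigidity

A conjugacy induces an isomorphism of pairs by Theorem B. For the converses in Theorem A, the proof of Theorem B lets us assume that $g$ acts on the same connected space as $f$, and that
$$\text{the graph }\Gamma\text{ of }g\text{ is a clopen subset of }Y_{n+1,n}\text{ for some }n\ge0.\tag{2}$$
If $n=0$, then $g=f$.

### Proof of Theorem A(1)

We first show that $Y_{n+1,n}$ is connected.

The algebraic set $X_{n+1,n}\subset\mathbb P^k\times\mathbb P^k$ is locally defined by $k$ equations, and both its projections are finite. So each irreducible component $Z$ has dimension $k$ and maps onto both factors. In terms of the two hyperplane classes, its cohomology class is
$$[Z]=\sum_{i=0}^k a_i\,\eta_1^i\eta_2^{k-i},\qquad a_i\ge0.$$
The coefficients $a_0$ and $a_k$ are the degrees of the projections, so they are positive. Two components $Z,Z'$ have intersection number $\sum_i a_ia'_{k-i}>0$, so they meet. The set $Y_{n+1,n}$ is the union of those components not contained in $X_{n,n-1}$. It is therefore connected.

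By (2), $\Gamma=Y_{n+1,n}$. If $n\ge1$, this set has $d^n-d^{n-1}$ points over a generic $x$. Since it is a graph, we must have $d=2$ and $n=1$. In particular, $g=f$ whenever $d\ge3$.

In the remaining case $k=1$, because $d$ is a $k$-th power. Let $\iota$ be the Möbius involution with $f\iota=f$. Then $Y_{2,1}$ is the graph of $\iota f$. Hence $g=\iota f=\iota f\iota^{-1}$ is conjugate to $f$. ∎

### Proof of Theorem A(2)

Put $J=J_P$ and $f=P|_J$, and assume $n\ge1$ in (2).

Let $V$ be the curve $Y_{n+1,n}$ formed for $P$ on the whole sphere. Its first projection is open, because it is nonconstant and holomorphic on the normalization of each component. Only finitely many points of $V$ satisfy $P^n(x)=P^{n-1}(y)$. Since $J$ is perfect and completely invariant, it follows that the set $Y_{n+1,n}$ formed for $P|_J$ is exactly $V\cap J^2$.

Let $U\subset\mathbb C$ be the basin of infinity, so that $\partial U=J$. As $J$ is connected, there is a Böttcher isomorphism $\psi:\{|w|>1\}\to U$ with $P\psi(w)=\psi(w^d)$. For each $\zeta$ with $\zeta^{d^n}=1\ne\zeta^{d^{n-1}}$, put
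$$Z_\zeta=\bigcap_{r>1}\overline{\{(\psi(w),\psi(\zeta w^d)):1<|w|<r\}}.$$
This is a decreasing intersection of continua, so it is a connected subset of $V\cap J^2$.

All but finitely many points of $V$ over $U$ have the form $(\psi(w),\psi(\zeta w^d))$ for one of these $\zeta$. By openness of the first projection, each point of $V\cap J^2$ is a limit of such points. So the finitely many sets $Z_\zeta$ cover $V\cap J^2$. The clopen set $\Gamma$ therefore contains one of them. Fix that $\zeta$.

Define $\sigma:U\to U$ by $\sigma\psi(w)=\psi(\zeta w)$. The inclusion $Z_\zeta\subset\Gamma$ says that
$$x_j\in U,\quad x_j\to x\in J\quad\Longrightarrow\quad\sigma(Px_j)\to g(x).$$

Given $z\in J$, fix $x$ with $Px=z$. Since $P$ is open, every sequence in $U$ converging to $z$ lifts to a sequence in $U$ converging to $x$. Thus $\sigma$ has the limit $g(x)$ at $z$. So $\sigma$ extends continuously to $U\cup J$, with $\sigma(J)\subset J$ and $g=\sigma P$ on $J$.

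The identities $\sigma^{d^n}=\mathrm{id}$ and $P\sigma=\sigma^dP$ extend to $J$ by continuity. In particular, $\sigma|_J$ is a homeomorphism. With $s=1+d+\dots+d^{n-1}$, we obtain on $J$
$$\sigma^sP\sigma^{-s}=\sigma^{s(1-d)}P=\sigma^{1-d^n}P=\sigma P=g.\qquad∎$$

**Corollary 4.1.**

1. *For all quadratic polynomials, the Julia-set pair is a complete invariant of topological conjugacy on the Julia set.*
2. *Postcritically finite rational maps with hyperbolic orbifolds have isomorphic pairs on the sphere if and only if they are conjugate by a Möbius or anti-Möbius transformation.*

*Proof.* For (1), the pair detects connectedness, and every quadratic polynomial with disconnected Julia set is conjugate there to the full 2-shift. For (2), Thurston's rigidity theorem [DH] implies that two such maps are Möbius conjugate if they are conjugate by an orientation-preserving homeomorphism. Complex conjugation handles the other orientation. ∎

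**Example 4.2.** *There are hyperbolic rational maps of degree 6, with connected Julia sets and isomorphic Julia-set pairs, that are not topologically conjugate on their Julia sets.*

We use Ye's method [Y] of constructing maps with the same measure of maximal entropy. Put $\zeta=e^{2\pi i/3}$, $Q(z)=z^3-3z$, and
$$B=\frac{Q+2}{Q-2}=\frac{(z-1)^2(z+2)}{(z+1)^2(z-2)},\qquad R=B+\frac1B,\qquad S=\zeta B+\frac1{\zeta B}.$$
Since $Q(w+1/w)=w^3+w^{-3}$, we have $Q\circ R=Q\circ S$. Hence $R\circ S=R\circ R$ and $S\circ R=S\circ S$. It follows that $S^{n+1}=S\circ R^n$ and $R^{n+1}=R\circ S^n$, so the two maps have the same Julia set $J$.

The critical values of $R$ are $\infty,\pm2$, with $\pm2\mapsto\infty\mapsto2$. Those of $S$ are $\infty,-1,\pm2$, with $\pm2\mapsto\infty\mapsto-1\mapsto\infty$. The point $\infty$ is critical for both maps. So both are postcritically finite and hyperbolic, and $J$ is connected. By Remark 3.2, their pairs are isomorphic.

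Since $B(-z)=1/B(z)$, the covering $R|_J$ has the nontrivial deck transformation $z\mapsto-z$. We show that $S|_J$ has none.

The Fatou components of $S$ are discs, and each contains exactly one point whose orbit lands on the superattracting cycle. So each contains at most one critical value.

A deck transformation of $S|_J$ is a section of a finite covering over a compact set, so it extends to a neighbourhood of $J$. We may take this neighbourhood to be $S^{-1}(N)$, where $N$ is the complement of finitely many closed discs that lie in distinct Fatou components and together contain the set $C$ of critical values. The map $\pi_1(N)\to\pi_1(\mathbb P^1\setminus C)$ is onto. The deck transformation therefore commutes with the whole monodromy group, and extends to a Möbius deck transformation of $S$.

This Möbius map fixes $\infty$, the only point of local degree 3, and preserves the set $\{\pm1\}$ of double poles. So it is $z\mapsto\pm z$. But $S$ is not even. ∎

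## 5. The fixed-point algebra

From now on, $R$ has degree $d$ and no critical point in $J=J_R$. The Fatou set $F$ is then nonempty, and we may assume $\infty\in F$.

Every Fatou component is eventually periodic, and the set $\Pi$ of periodic components is finite. All periodic components are attracting or parabolic. Indeed, the boundary of a rotation domain lies in the closure of the critical orbits, and here that closure meets $J$ in a finite set.

A compact planar set is a decreasing intersection of polyhedra homotopy equivalent to graphs. Consequently, complex vector bundles of constant rank on $J$ are trivial, and rank and determinant give
$$K^0(J)=C(J,\mathbb Z),\qquad K^1(J)=[J,\mathbb C^\times].$$

In particular, $E$ has an orthonormal basis $s_1,\dots,s_d$. In $\mathcal O_R(J)$ these are isometries with $\sum s_is_i^*=1$. The fixed-point algebra of $\gamma$ is $A=\overline{\bigcup A_n}$, where
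$$A_n=\operatorname{span}\{s_\alpha C(J)s_\beta^*:|\alpha|=|\beta|=n\}\cong M_{d^n}(C(J)).$$
The connecting maps are amplifications of $\varphi(a)=(s_i^*as_j)_{ij}$. The eigenvalues of $\varphi(a)(y)$ are the numbers $a(x)$ with $Rx=y$.

There is a unital isomorphism
$$\mu:M_d(A)\to A,\qquad\mu((a_{ij}))=\sum s_ia_{ij}s_j^*.$$
Put $\lambda(a)=\mu(1\otimes a)$. For $a\in C(J)$ we have $\lambda(a)=a\circ R$, and $\lambda^n(a)$ commutes with $A_n$. We identify $K_*(M_d(A))$ with $K_*(A)$ in the usual way.

**Proposition 5.1.** *The algebra $A$ is simple and has a unique tracial state $\tau$. Moreover,*
$$(K_0(A),[1])=(\mathbb Z[1/d],1),\qquad K_1(A)=\ker\big(\mathbb Z^\Pi\xrightarrow{\ \mathrm{sum}\ }\mathbb Z\big).$$
*The map $\mu_*^{-1}$ is multiplication by $d$ on $K_0$. On $K_1$ it is induced by the permutation $U\mapsto R(U)$ of $\Pi$.*

*Proof.* By Lyubich's theorem [L], $d^{-n}L^na\to\int a\,d\mathfrak m$ uniformly for every $a\in C(J)$. Here $\mathfrak m$ is an invariant nonatomic probability measure with support $J$.

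The connecting maps act by $L/d$ on normalized pointwise traces. So $\mathfrak m$ defines a trace on $A$, and the uniform convergence shows that it is the only one. If $0\ne a\in(A_n)_+$, its pointwise trace is everywhere positive at some later stage. Thus $a$ is full there, and $A$ is simple.

We have $K_*(A)=\varinjlim(K^*(J),\varphi_*)$, and $\mu_*^{-1}$ is the automorphism induced by $\varphi_*$.

*The group $K_0$.* Here $\varphi_*=L$. It suffices to show that, for $a\in C(J,\mathbb Z)$, the function $L^na$ is eventually constant.

Choose a cycle $\Gamma$ in $F\cap\mathbb C$ whose winding number on $J$ is $a$. Each closed curve of $\Gamma$ is eventually mapped into an attracting disc or an attracting petal. So $R^n\Gamma$ is null-homologous in $F$ for large $n$. For $y,y'\in J$, the argument principle then gives
$$L^na(y)-L^na(y')=\frac1{2\pi i}\int_\Gamma d\log\frac{R^n(z)-y}{R^n(z)-y'}=0.$$

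*The group $K_1$.* We use Alexander duality in its classical planar form. Every class in $[J,\mathbb C^\times]$ contains a rational function with no zeros or poles on $J$. Counting its zeros minus its poles in each component of $F$ identifies this group with the sum-zero subgroup of $\mathbb Z[\pi_0F]$.

The function $\det\varphi(u)(y)=\prod_{Rx=y}u(x)$ has divisor $R_*\operatorname{div}u$. So $\varphi_*$ is induced by $U\mapsto R(U)$. Since every component is eventually periodic, the direct limit is as stated. ∎

### Results used from classification theory

The algebra $A$ is unital, simple, separable and infinite-dimensional. It satisfies the UCT and has nuclear dimension at most 2, so it is $\mathcal Z$-stable [W].

Such algebras are classified by K-theory, the class of the unit, traces and their pairing, and every isomorphism of these invariants lifts [CGSTW]. Comparing with Elliott's models [El], we see that $A$ is a simple A$\mathbb T$ algebra of real rank zero. In particular, it has tracial rank zero. As $\tau$ is injective on $K_0(A)$, equivalence and comparison of projections over $A$ are determined by $\tau$.

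Let $A_\infty=\ell^\infty(A)/c_0(A)$. Let $A_\omega$ be the norm ultrapower along a free ultrafilter, and put $\mathcal C=A_\omega\cap A'$. We use four known results.

**(F1)** [CGSTW, Theorem 1.1]. Two unital full homomorphisms from a unital separable nuclear UCT algebra into $A_\infty$ are unitarily equivalent if they agree on total K-theory, traces and Hausdorffized algebraic $K_1$.

**(F2)** [MS, §3], [BBSTWW, Theorem 4.1]. The limit trace, also written $\tau$, is the unique tracial state of $\mathcal C$, and $\mathcal C$ has strict comparison of positive elements. In particular, let $q\in\mathcal C$ be a projection and $b\in\mathcal C$ a positive contraction with $\tau(q)<\tau(b)$. Then $q$ is equivalent to a projection in $\overline{b\mathcal Cb}$.

**(F3)** (Kishimoto; see [M, Lemma 3.9]). A sufficiently central unitary path in $A$ can be replaced by a path with the same endpoints, with any prescribed degree of centrality, and with Lipschitz constant less than $\Lambda=5\pi+1$.

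Two consequences will be used. The endpoints of an asymptotically central sequence of paths starting at 1 define an element of the identity component $U_0(\mathcal C)$ of the unitary group. Every element of $U_0(\mathcal C)$ is joined to 1 by a $\Lambda$-Lipschitz path on $[0,1]$.

**(F4)** [El], [KK]. An automorphism of $A$ is approximately inner exactly when it acts trivially on $K_*(A)$. The K-theory extensions of its mapping torus, together with the rotation map, give a group isomorphism
$$\overline{\mathrm{Inn}}(A)/\mathrm{AInn}(A)\cong\mathrm{OrderExt}(K_1,K_0)\oplus\mathrm{Ext}(K_0,K_1).$$
Here $\mathrm{AInn}(A)$ consists of the pointwise limits of $\operatorname{Ad}u_t$ along continuous unitary paths.

In our case $K_1$ is free, so the first extension splits. Its class is then determined by the rotation map modulo $\tau_*K_0$. This identifies the first summand with $\operatorname{Hom}(K_1,\mathbb R/\mathbb Z[1/d])$.

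## 6. A Rokhlin theorem

The commutant of $M_d(A)$ in $M_d(A_\omega)$ is $1\otimes\mathcal C$. Thus $\lambda$, which is not surjective on $A$, induces a trace-preserving automorphism of $\mathcal C$.

We use two standard consequences of diagonal reindexing. Relations in $\mathcal C$ involving $\lambda$, norms and $\tau$ that have bounded solutions with arbitrarily small error have exact solutions. These solutions can be chosen to commute with any given separable subset of $\mathcal C$.

**Lemma 6.1.** *For each $t\in\mathbb Z[1/d]\cap(0,1)$ there is a projection $q\in\mathcal C$ with $\tau(q)=t$ and $q\sim\lambda(q)$ in $\mathcal C$.*

*Proof.* Tracial rank zero gives finite-dimensional subalgebras $D_n\subset A$ with units $p_n$ such that, for all $a\in A$,
$$\|[p_n,a]\|\to0,\qquad\operatorname{dist}(p_nap_n,D_n)\to0,\qquad\tau(p_n)\to1.$$
In each summand of $D_n$, take a minimal projection $p$, choose a subprojection in $A$ of trace $t\tau(p)$, and add up its translates under the matrix units. This gives a projection $q_n\le p_n$ that commutes with $D_n$ and has trace $t\tau(p_n)$. The sequence $q=(q_n)$ is central.

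Consider the unital homomorphisms $A\oplus A\to A_\infty$ given by
$$\phi(a,b)=qa+(1-q)b,\qquad\phi'(a,b)=\lambda(q)a+(1-\lambda(q))b.$$
They are full, because $A$ is simple and $0<t<1$. Since $\tau\lambda=\tau$, the projections $q$ and $\lambda(q)$ are equivalent in $A_\infty$. We check the hypotheses of (F1).

- *Traces.* Every trace $\sigma$ on $A_\infty$ satisfies $\sigma(qa)=\sigma(q)\tau(a)$, and similarly for $\lambda(q)$. So the two maps agree on traces.
- *$K_0$.* Comparison by traces embeds $K_0(A_\infty)$ in $\prod\mathbb R/\bigoplus\mathbb R$, so this group is torsion-free. A homomorphism from $\mathbb Z[1/d]$ into it is determined by the image of 1. So the two maps agree on $K_0$.
- *$K_1$.* The map $a\mapsto qa$ factors through $\prod q_nD_n/\bigoplus q_nD_n$, and hence vanishes on $K_1$. So does $a\mapsto\lambda(q)a=\mu((1\otimes q)\mu^{-1}(a))$. On the second summand, both $\phi$ and $\phi'$ therefore induce the same map as the inclusion of $A$.
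- *The remaining invariants.* As $K_*(A)$ is torsion-free, the maps on K-theory with coefficients are determined by those on $K_*$. The algebra $A_\infty$ has real rank zero and $d$-divisible $K_0$. So its $K_0$ has dense image in $\operatorname{Aff}T(A_\infty)$, and its Hausdorffized algebraic $K_1$ equals its ordinary $K_1$.

A unitary therefore conjugates $\phi$ to $\phi'$. It commutes with $A$, since $\phi(a,a)=a=\phi'(a,a)$, and it conjugates $q$ to $\lambda(q)$. Now pass to $A_\omega$. ∎

**Lemma 6.2.** *For $N\ge2$ and $0<\varepsilon<1$ there is a projection $e\in\mathcal C$ such that $e,\lambda(e),\dots,\lambda^{N-1}(e)$ are orthogonal, $e\sim\lambda(e)$, and $N\tau(e)>1-\varepsilon$.*

*Proof.* The system $(J,\mathfrak m,R)$ is aperiodic. Rokhlin's lemma for noninvertible maps (see [AC]) and regularity give a compact set $K$ such that the sets $R^{-j}K$, $0\le j<N$, are disjoint and $N\mathfrak m(K)>1-\varepsilon$.

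Choose $b\in C(J)$ with $1_K\le b\le1$, supported so close to $K$ that the functions $b\circ R^j$, $0\le j<N$, are orthogonal. Then $\hat b=(b\circ R^n)_n$ belongs to $\mathcal C$. Its first $N$ translates under $\lambda$ are orthogonal, and $\tau(\hat b)\ge\mathfrak m(K)$.

Take $q$ from Lemma 6.1 with $(1-\varepsilon)/N<\tau(q)<\tau(\hat b)$. By (F2), it is equivalent to a projection $e\in\overline{\hat b\mathcal C\hat b}$. Finally, $e\sim q\sim\lambda(q)\sim\lambda(e)$. ∎

**Proposition 6.3.** *Let $k\ge2$. There are a unitary $z\in\mathcal C$ with $\|z-1\|\le2\pi/k$, and projections $e_j^{(h)}\in\mathcal C$ for $h\in\{k,k+1\}$ and $j\in\mathbb Z/h$, such that*
$$\sum_{h,j}e_j^{(h)}=1,\qquad z\lambda(e^{(h)}_j)z^*=e^{(h)}_{j+1}.$$
*All these elements can be chosen to commute with a given separable subset of $\mathcal C$.*

*Proof.* **Step 1.** *For every $m\ge2$ there are orthogonal projections $f_i\in\mathcal C$, $i\in\mathbb Z/m$, with $\lambda(f_i)=f_{i+1}$ and $\tau(\sum f_i)=1$.*

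Take $K$ large, take a multiple $M$ of $m$ much larger than $K$, and put $N=M+K+1$. Choose $e$ as in Lemma 6.2. The first $N-1$ translates of a partial isometry from $e$ to $\lambda(e)$ generate matrix units $E_{ij}$, $0\le i,j<N$. They satisfy $\lambda(E_{ij})=E_{i+1,j+1}$ for $i,j\le N-2$.

Define $\chi:\mathbb Z\to[0,1]$ by
$$\chi(j)=\sin\frac{\pi j}{2K},\qquad\chi(M+j)=\cos\frac{\pi j}{2K}\qquad(0\le j\le K),$$
with $\chi=1$ on $[K,M]$ and $\chi=0$ outside $[0,M+K]$. The formula $(W\xi)(j)=\chi(j)\xi(j\bmod M)$ defines an isometry $W:\ell^2(\mathbb Z/M)\to\ell^2(\mathbb Z)$. Its range is supported in $[0,N-2]$. It intertwines the cyclic shift and the bilateral shift up to an error of at most $\pi/K$.

Let $Q_i$ be the projection onto the coordinates congruent to $i$ modulo $m$. Regard $f_i=WQ_iW^*$ as an element of $\operatorname{span}\{E_{ij}\}$. Then
$$\|\lambda(f_i)-f_{i+1}\|\le2\pi/K,\qquad\tau\Big(\sum f_i\Big)>(1-\varepsilon)M/N.$$
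Reindexing proves the claim.

**Step 2.** *There are orthogonal projections $g_i$, $i\in\mathbb Z/k$, and an element $y$ in $\mathcal C$ such that, with $r=1-\sum g_i$,*
$$\lambda(g_i)=g_{i+1},\qquad y^*y=r,\qquad yy^*\le g_0,\qquad\lambda^k(y)=y.$$

Apply Step 1 with $m=kl$. The projection $r=1-\sum f_i$ is $\lambda$-invariant and has trace zero. By (F2), there is $x$ with $x^*x=r$ and $xx^*\le f_0$. Put
$$g_i=\sum_{j=0}^{l-1}f_{i+jk},\qquad y=l^{-1/2}\sum_{j=0}^{l-1}\lambda^{jk}(x).$$
The first three relations hold, and $\|\lambda^k(y)-y\|\le2l^{-1/2}$. Let $l\to\infty$ and reindex.

**Step 3.** If $r=0$, take $z=1$, $e^{(k)}_j=g_j$ and $e^{(k+1)}_j=0$.

Otherwise, the elements $\lambda^i(y)$ generate a copy of $M_{k+1}$. Call its unit $p$. On this copy, $\lambda=\operatorname{Ad}V$, where the permutation matrix $V$ fixes one basis vector and permutes the other $k$ cyclically.

The eigenvalues of $V$, with multiplicity, are $e^{2\pi ij/k}$ for $0\le j\le k$. Replace them by $e^{2\pi ij/(k+1)}$, keeping the eigenvectors. We obtain a unitary $V'$ with $\|V'-V\|\le2\pi/k$ that is conjugate to the cyclic shift of order $k+1$. So $\operatorname{Ad}V'$ cyclically permutes projections $e_j^{(k+1)}$ with sum $p$.

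Take $z=V'V^*+1-p$ and $e_j^{(k)}=g_j-\lambda^j(yy^*)$. The last assertion follows by reindexing. ∎

**Proposition 6.4.** *Every $u\in U_0(\mathcal C)$ is a norm limit of elements $v\lambda(v)^*$ with $v\in U(\mathcal C)$.*

*Proof.* Put $u_0=1$ and $u_{j+1}=u\lambda(u_j)$. Fix $k$. For $h\in\{k,k+1\}$, (F3) gives unitaries $c^{(h)}_0,\dots,c^{(h)}_h$ with
$$c_0^{(h)}=1,\qquad c_h^{(h)}=\lambda^{-h}(u_h^*),\qquad\|c^{(h)}_{j+1}-c^{(h)}_j\|\le\Lambda/h.$$
Choose $z$ and the projections of Proposition 6.3 to commute with these unitaries, with $u$, and with all their translates under $\lambda$. Define the unitary
$$v=\sum_h\sum_{j=0}^{h-1}u_j\,\lambda^j(c_j^{(h)})\,e_j^{(h)}.$$
Then
$$u\,z\lambda(v)z^*=\sum_h\sum_{j=0}^{h-1}u_{j+1}\,\lambda^{j+1}(c_j^{(h)})\,e_{j+1}^{(h)}.$$
Since $u_h\lambda^h(c_h^{(h)})=1$, this differs from $v$ by at most $\Lambda/k$. Hence $\|u\lambda(v)-v\|\le(\Lambda+4\pi)/k$. ∎

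For any isomorphism $\nu:M_d(A)\to A$, write $\lambda_\nu(a)=\nu(1\otimes a)$. Call $\nu$ *stable* if $\lambda_\nu$ satisfies the conclusion of Proposition 6.4. Stability is preserved under transport by isomorphisms of $A$. It is also preserved when $\nu$ is replaced by $\operatorname{Ad}w\circ\nu$, since this does not change the action on $\mathcal C$.

A stable $\nu$ has the following finite form of the property.

**(S)** *For every finite $\mathcal F\subset A$ and $\varepsilon>0$, there are a finite $\mathcal G\subset A$ and $\delta>0$ such that the following holds. If a unitary path from $1$ to $u$ commutes with $\mathcal G$ up to $\delta$, then some unitary $v\in A$ commutes with $\mathcal F$ up to $\varepsilon$ and satisfies $\|u-v\lambda_\nu(v)^*\|<\varepsilon$.*

Indeed, by (F3), a sequence of increasingly central counterexamples would define an element of $U_0(\mathcal C)$. Applying stability to it and lifting $v$ to a sequence of unitaries gives a contradiction.

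## 7. Classification of the gauge actions

For an isomorphism $\theta$ defined on $A$, put
$$\theta\cdot\mu=\theta\circ\mu\circ(\mathrm{id}\otimes\theta^{-1}).$$
Call $\mu$ and $\nu$ *equivalent* if $\theta\cdot\mu=\operatorname{Ad}w\circ\nu$ for some isomorphism $\theta$ and some unitary $w$. This is an equivalence relation.

The first lemma shows that the secondary invariants in (F4) can be removed, because $\mu$ scales the trace.

**Lemma 7.1.** *Let $\mu$ be as in §5, and let $\nu:M_d(A)\to A$ be an isomorphism with $\nu_*=\mu_*$. Then $\nu\circ(\theta\cdot\mu)^{-1}\in\mathrm{AInn}(A)$ for some automorphism $\theta$.*

*Proof.* Let
$$H=\operatorname{Hom}(K_1,\mathbb R/\mathbb Z[1/d])\oplus\operatorname{Ext}(\mathbb Z[1/d],K_1)$$
be the group in (F4). Both summands are $\mathbb Z[1/d]$-modules. Both are divisible: the first because $K_1$ is free, and the second because $\mathbb Z[1/d]$ is torsion-free.

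The map $\Theta(\theta)=\mu\circ(\mathrm{id}\otimes\theta)\circ\mu^{-1}$ induces an automorphism of $H$. To compute it, note that $\mu$ identifies the $d\times d$ matrices over the mapping torus of $\theta$ with the mapping torus of $\Theta(\theta)$. This identification acts by $\mu_*$ on the ends of the K-theory extensions. It multiplies rotation maps by $1/d$, because $\tau\circ\mu=d^{-1}\operatorname{Tr}\otimes\tau$.

By Proposition 5.1, there is $r\ge1$ such that $\mu_*^r$ is the identity on $K_1$. On $K_0$ it is $d^{-r}$. Thus $\Theta^r$ is multiplication by $d^{-r}$ on the first summand of $H$, and by $d^r$ on the second.

By divisibility, $1-\Theta^r$ is surjective. Hence so is $1-\Theta$. Choose $\theta\in\overline{\mathrm{Inn}}(A)$ with $(1-\Theta)[\theta]=[\nu\mu^{-1}]$. Since $\theta\cdot\mu=\theta\circ\Theta(\theta)^{-1}\circ\mu$, this proves the lemma. ∎

**Lemma 7.2.** *Let $\mu,\nu:M_d(A)\to A$ be stable isomorphisms with $\nu\mu^{-1}\in\mathrm{AInn}(A)$. Then they are equivalent.*

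*Proof.* We start with an observation. Suppose that $\operatorname{Ad}u_t\circ\alpha\to\beta$ pointwise, where $\alpha,\beta$ are isomorphisms onto $A$. For fixed $T$, the *reversed path* $u'_t=u_Tu_{T+t}^*$ starts at 1 and satisfies
$$\operatorname{Ad}u'_t\circ\beta\to\operatorname{Ad}u_T\circ\alpha.$$
Moreover, $\sup_t\|[u'_t,a]\|\to0$ as $T\to\infty$ for each $a\in A$, because $u_t^*au_t$ converges.

Choose increasing finite sets $\mathcal F_n$ with dense union in $A$. We construct stable isomorphisms of the form
$$\mu_n=\theta_n\cdot(\operatorname{Ad}w_n\circ\mu_{n\bmod2}),\tag{3}$$
with $\theta_0=\theta_1=\mathrm{id}$ and $w_0=w_1=1$. Once $\mu_n$ and $\theta_n$ are known, let $(\mathcal G_n,\delta_n)$ be given by (S) for $\mu_n$, the set $\mathcal F_n\cup\theta_n(\mathcal F_n)$, and the tolerance $2^{-n}$. We also construct unitary paths $(u^{(n)}_t)_{t\ge0}$ that start at 1, commute with $\mathcal G_n$ up to $\delta_n$, and satisfy $\operatorname{Ad}u_t^{(n)}\circ\mu_n\to\mu_{n+1}$.

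To begin, put $\mu_0=\nu$ and take a path with $\operatorname{Ad}u_t\circ\mu\to\nu$. For large $T$, put $\mu_1=\operatorname{Ad}u_T\circ\mu$ and let $u^{(0)}$ be the reversed path.

Suppose that $\mu_n$, $\mu_{n+1}$ and $u^{(n)}$ have been constructed. Choose $T$ so large that:

- the reversed path $u^{(n+1)}$ commutes with $\mathcal G_{n+1}$ up to $\delta_{n+1}$;
- $\mu_{n+2}:=\operatorname{Ad}u_T^{(n)}\circ\mu_n$ is within $2^{-n}$ of $\mu_{n+1}$ on matrices with entries in $\mathcal F_n$.

By (S), there is a unitary $v_n$, commuting with $\mathcal F_n\cup\theta_n(\mathcal F_n)$ up to $2^{-n}$, such that $y_n=v_n^*u_T^{(n)}\lambda_{\mu_n}(v_n)$ is within $2^{-n}$ of 1. Then
$$\mu_{n+2}=(\operatorname{Ad}v_n)\cdot(\operatorname{Ad}y_n\circ\mu_n).$$
So (3) holds with $\theta_{n+2}=\operatorname{Ad}v_n\circ\theta_n$ and $w_{n+2}=\theta_n^{-1}(y_n)w_n$. This completes the induction.

On $\mathcal F_n$, both $\theta_{n+2}-\theta_n$ and $\theta_{n+2}^{-1}-\theta_n^{-1}$ have size at most $2^{-n}$. Also $\|w_{n+2}-w_n\|\le2^{-n}$. Hence the even and odd subsequences converge to automorphisms $\theta',\theta''$ and unitaries $w',w''$. Since $\mu_{n+2}-\mu_{n+1}\to0$ pointwise,
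$$\theta'\cdot(\operatorname{Ad}w'\circ\mu_0)=\theta''\cdot(\operatorname{Ad}w''\circ\mu_1).$$
Thus $\mu$ and $\nu$ are equivalent. ∎

### Proof of Theorem C

Let $(A,\mu,s_i)$ and $(B,\nu,t_i)$ be the objects of §5 for $R$ and $S$.

*Sufficiency.* Suppose that the degrees and the cycle lengths agree. Then there is a bijection between the sets of periodic Fatou components that intertwines $R$ and $S$. By Proposition 5.1 and classification, there is an isomorphism $A\to B$ that intertwines $\mu_*$ and $\nu_*$.

Both $\mu$ and $\nu$ are stable by Proposition 6.4. By Lemmas 7.1 and 7.2, they are equivalent. So there are an isomorphism $\theta:A\to B$ and a unitary $w\in B$ with $\theta\cdot\mu=\operatorname{Ad}w\circ\nu$. After replacing $t_i$ by $wt_i$, this says that
$$\theta(s_ias_j^*)=t_i\theta(a)t_j^*\qquad(a\in A).\tag{4}$$

In particular, $\theta(a)t_j=\sum_it_i\theta(s_i^*as_j)$ for $a\in C(J_R)$. Therefore
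$$a\mapsto\theta(a),\qquad\sum_is_ia_i\mapsto\sum_it_i\theta(a_i)\qquad(a,a_i\in C(J_R))$$
is an injective representation of the correspondence of $R$. It is covariant because $\sum t_it_i^*=1$.

This representation induces a gauge-equivariant homomorphism $\mathcal O_R(J_R)\to\mathcal O_S(J_S)$, which is injective by [Ka, Theorem 6.4]. By (4), it agrees with $\theta$ on every $A_n$. Its image thus contains $B$ and all the $t_i$, so it is surjective.

*Necessity.* Identify the two algebras by an equivariant isomorphism, so that $A=B$. The element $t_1s_1^*\in A$ makes $s_1s_1^*$ and $t_1t_1^*$ equivalent. Their traces are $1/\deg R$ and $1/\deg S$, so the degrees agree.

Then $u=\sum t_is_i^*$ is a unitary in $A$ with $\nu=\operatorname{Ad}u\circ\mu$. Hence $\mu_*=\nu_*$. By Proposition 5.1, the number of Fatou components mapped to themselves by $R^n$ is
$$1+\operatorname{tr}\big(\mu_*^{-n}\,|\,K_1(A)\big).$$
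These numbers therefore agree for $R$ and $S$, for every $n\ge1$. By Möbius inversion, the two maps have the same number of Fatou cycles of each length. ∎

The classification of the gauge actions when the Julia set contains a critical point is not settled here. Theorems A and B hold without that restriction.
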